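\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\de}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\title{Homotopy invariance of the corner homologies of higher dimensional categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The corner homologies of a strict $\omega$-category detect the branchings and the mergings of its execution paths. Gaucher proved a special case of their homotopy invariance and conjectured the general case. We determine the homotopy type of the corner nerves of every $\omega$-category: at each state, the nerve is either contractible or a homotopy colimit of path spaces. We deduce invariance in all degrees under equivalences of path spaces, and a necessary and sufficient condition for invariance under the insertion of new states. We then find the exact range of the conjecture. Homotopic $\omega$-functors induce the same map in degrees at most $1$, homotopy equivalences induce isomorphisms in degrees at most $2$, and both statements fail in every higher degree. The second one holds in all degrees for $\omega$-categories without absorbing pairs.
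\end{abstract}

\tableofcontents

\section{Introduction}

Following Pratt \cite{Pratt}, one describes a concurrent automaton by a strict globular $\omega$-category whose morphisms are the states, the execution paths and the homotopies between them. Gaucher \cite{G1} attached to every $\omega$-category a globular homology $H^{gl}_*$ and two corner homologies $H^\pm_*$, the latter coming from simplicial nerves $\cN^\pm$. He defined homotopies of $\omega$-functors and proved that homotopic $\omega$-functors induce the same map on $H_*^{gl}$ \cite[Theorem 8.6]{G1}. For $H^\pm_*$ he reached this conclusion in degrees at most $n$, for $\omega$-functors which are equal below dimension $n$ and take homotopic values in dimension $n$ \cite[Theorem 8.7]{G1}. The general statement is \cite[Conjecture 8.8]{G1}.

The closest later results are in \cite{G2}. There the corner homology of an $\omega$-category of length at most $1$ is computed from a Street nerve, and two invariance results are proved for a quotient theory, the reduced branching homology. The wish for invariance under spatial and temporal deformations \cite{G3} then led to other nerves \cite{G4} and to flows. The branching homology of flows has both kinds of invariance \cite{G5,G6}. It is defined through a cofibrant replacement, and those theorems do not apply to $\cN^\pm$.

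We work with the original nerves and with arbitrary $\omega$-categories. Call a state $a$ \emph{regular} if no execution which starts from $a$ with a non-constant path is homotopic to the constant path, and \emph{singular} otherwise (Definition~\ref{regular}). All states of the $\omega$-category generated by a precubical set are regular. The \emph{path space} from $a$ to $b$ is the Street nerve of the $\omega$-category $\C(a,b)$. Let $P_a(b)$ be this space without the component of the constant path, and let $\cN^-_a(\C)$ be the part of the negative corner nerve based at $a$.

\begin{main}\label{A}
Let $a$ be a state of an $\omega$-category $\C$. If $a$ is singular, $\cN^-_a(\C)$ is contractible. If $a$ is regular, $\cN^-_a(\C)$ is naturally weakly equivalent to the homotopy colimit of $P_a$ over the simplicial category of path spaces of $\C$.
\end{main}

\begin{main}\label{B}
Let $f:\C\to\D$ be a non-contracting $\omega$-functor which is injective on states, preserves regular states and induces weak equivalences of path spaces.
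\begin{enumerate}
\item If $f$ is bijective on states, then $\cN^-(f)$ is a weak equivalence.
\item Suppose only that no execution in $\D$ visits states outside the image of $f$ infinitely often. Then $H^-_*(f)$ is an isomorphism if and only if $\cN^-_b(\D)$ is acyclic for every such state $b$.
\end{enumerate}
\end{main}

A version of this theorem in a range of degrees contains \cite[Theorem 8.7]{G1} (Corollary~\ref{trunc}). The next theorem settles the conjecture. Homotopies are those of \cite{G1}.

\begin{main}\label{C}
\begin{enumerate}
\item Homotopic $\omega$-functors induce the same map on $H^\pm_n$ for $n\leq1$. This fails for every $n\geq2$, even for maps of finite precubical sets.
\item A homotopy equivalence induces an isomorphism on $H^\pm_n$ for $n\leq2$. For every $n\geq3$ there are homotopic $\omega$-categories with non-isomorphic $H_n^\pm$. They can be chosen finite, or free and finitely generated.
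\item A homotopy equivalence between non-absorbing $\omega$-categories (Definition~\ref{absorb}) induces weak equivalences of both corner nerves.
\end{enumerate}
\end{main}

Several tools are borrowed. Comparing two nerves by testing contractibility on a small category is an idea of Grothendieck, which Ara and Maltsiniotis \cite{AM} applied to the Street and cellular nerves. The $\omega$-categories $W_n$ below are wreath products of the kind they use. Explicit $\omega$-functors are built with Steiner's chain complexes \cite{Ste}. The cofinality argument of Section~\ref{temporal} is the usual one for bar constructions \cite{HV}.

The paper is organized as follows. Section~\ref{conventions} fixes the conventions and states the results we quote. Section~\ref{type} proves Theorem~\ref{A}. Section~\ref{deformations} proves Theorem~\ref{B}, gives a corrected form of Conjecture 8.8, and decides two further invariance conjectures of \cite{G1}. Section~\ref{homotopic} proves the positive parts of Theorem~\ref{C}, and Section~\ref{counter} contains the counterexamples.

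\section{Conventions and tools}\label{conventions}

\subsection{Corner nerves}

We follow the conventions of \cite{G1}. An $\omega$-category is a single set with operations $s_n$, $t_n$, $*_n$, and $x*_ny$ is defined when $t_nx=s_ny$. The set of morphisms of dimension exactly $n$ is $\C_n$. A \emph{state} is an element of $\C_0$ and a \emph{path} is an element of $\C_1$. Thus, from now on, a path is never constant. An $\omega$-functor is \emph{non-contracting} if it sends paths to paths.

The morphisms with $0$-source $a$ and $0$-target $b$ form an $\omega$-category $\C(a,b)$, with dimensions lowered by one. When $a=b$, it has $a$ among its states. The suspension $\Sigma X$ of an $\omega$-category $X$ has two states $0,1$, with $(\Sigma X)(0,1)=X$ and no other morphism.

Let $I^n$ be the free $\omega$-category on the $n$-cube, and $o$ its initial vertex. For a precubical set $K$, the $\omega$-category $F(K)$ is obtained by gluing copies of the $I^n$ according to $K$. An $n$-simplex of $\cN^-_a(\C)$ is an $\omega$-functor $x:I^{n+1}\to\C$ which sends $o$ to $a$ and the $n+1$ edges issuing from $o$ to paths. The $i$-th face is $\de^-_{i+1}x$ and the $i$-th degeneracy is the connection $\Gamma^-_{i+1}x$ \cite[Propositions 4.3 and 6.2]{G1}. Then $\cN^-(\C)=\coprod_a\cN^-_a(\C)$ and
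\begin{equation}\label{sum}
H^-_n(\C)=\bigoplus_{a\in\C_0}\widetilde H_{n-1}(\cN^-_a(\C))\qquad(n\geq0),
\end{equation}
where $\widetilde H_{-1}(\emptyset)=\Z$.

Exchanging $s_n$ and $t_n$ for all $n$ turns $\C$ into an $\omega$-category $\C^\circ$. Exchanging the letters $-$ and $+$ identifies $(I^n)^\circ$ with $I^n$, so $\cN^+(\C)=\cN^-(\C^\circ)$. We therefore give proofs only for negative corners.

\subsection{Homotopic $\omega$-functors}

For an $\omega$-category $X$, let $C_*(X)$ be the complex with $C_n(X)=\Z X_n$ and differential $s_{n-1}-t_{n-1}$, where a morphism of dimension less than $n$ counts as zero in $C_n(X)$. It is functorial for all $\omega$-functors. We write $G_*(X)$ for its homology, which is $H^{gl}_*(X)$ in degrees at least $2$.

Definitions 8.1 and 8.2 of \cite{G1} then read as follows. Two non-contracting $\omega$-functors $f,g$ are \emph{homotopic} if they agree on states and there is a chain homotopy $(h_n)$ between $C_*(f)$ and $C_*(g)$ with $h_0=0$. A \emph{homotopy equivalence} is a non-contracting $\omega$-functor with a non-contracting inverse up to homotopy.

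\subsection{Augmented directed complexes}

An \emph{augmented directed complex} \cite{Ste} is a chain complex $(K,d)$ in degrees $\geq0$, with an augmentation $\eps:K_0\to\Z$ and a submonoid of \emph{positive} elements in each degree. We extend $\eps$ by zero in positive degrees. Morphisms preserve $d$, $\eps$ and positivity. The $\omega$-category $\nu K$ consists of the finitely supported tables $(x_r^-,x_r^+)_{r\geq0}$ of positive elements $x^\pm_r\in K_r$ such that
\[
dx^\pm_{r+1}=x^+_r-x^-_r,\qquad \eps x_0^\pm=1 .
\]

Let $J$ have basis $j_-,j_+,j_0$ with $dj_0=j_+-j_-$, and let $J^n$ be its $n$-th tensor power. Let $\Delta[n]$ be the normalized chain complex of the $n$-simplex. Then $I^n=\nu J^n$, and $O_n=\nu\Delta[n]$ is Street's oriental \cite{Str}. The bases of $J^n$ and $\Delta[n]$ are unital and strongly loop-free \cite[Section 3]{Ste}. For a complex $K$ with such a basis we use two theorems of Steiner \cite[Theorem 2.11 and Sections 5, 6]{Ste}:
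\begin{itemize}
\item $\nu K$ is freely generated by its atoms, one for each basis element;
\item for every $L$, each $\omega$-functor $\nu K\to\nu L$ comes from a unique morphism $K\to L$.
\end{itemize}

\subsection{Path spaces and bar constructions}

The Street nerve of $X$ is $NX=\omega Cat(O_\bullet,X)$. It preserves products and extends the nerve of categories. Hence the path spaces $\bC(a,b)=N(\C(a,b))$ form a simplicial category $\bC$. Bold letters will always have this meaning.

Let $P$ and $Q$ be simplicial functors from $\bC$ to simplicial sets, respectively covariant and contravariant. The bar construction $B(P,\bC,Q)$ is the diagonal of the bisimplicial set
\[
[p]\longmapsto\coprod_{b_0,\dots,b_p}P(b_0)\times\bC(b_0,b_1)\times\dots\times\bC(b_{p-1},b_p)\times Q(b_p).
\]
The homotopy colimit of $P$ is $B(P,\bC,*)$. We use the following known facts.
\begin{enumerate}
\item[(B1)] A map of bisimplicial sets which is a weak equivalence for each $p$ induces a weak equivalence of diagonals \cite[Chapter IV]{GJ}. The same holds for the maps inducing isomorphisms on $H_q$ for all $q\leq k$, as one sees by truncating the double complexes. Both classes of maps are stable under sums and finite products.
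\item[(B2)] The natural maps $B(P,\bC,\bC(-,b))\to P(b)$ and $B(\bC(b,-),\bC,Q)\to Q(b)$ are weak equivalences \cite{HV}.
\item[(B3)] For every $\omega$-category $X$, there is a natural zigzag of weak equivalences between $NX$ and $B(*,\mathbf X,*)$ \cite[Section 3]{AM}.
\item[(B4)] Let $S$ be a simplicial set, augmented to a point $S_{-1}$. Suppose there are maps $c:S_n\to S_{n+1}$ for $n\geq-1$ with $\de_0c=Id$ and $\de_{i+1}c=c\,\de_i$. Then $S$ is contractible. The same holds with the order of the faces reversed \cite[Sections 1.2, 1.3]{ERW}.
\end{enumerate}
For a suspension $\Sigma X$, the bar construction in (B3) is the unreduced suspension of $NX$.

A map is \emph{$k$-connected} if, for all base points, it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

\begin{prop}\label{conn}
Let $0\leq k\leq\infty$. If $f:X\to Y$ is bijective on states and $k$-connected on path spaces, then $Nf$ is $(k+1)$-connected.
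\end{prop}

\begin{proof}
The map of bisimplicial sets in (B3) is an isomorphism for $p=0$ and is $k$-connected for $p\geq1$. A map which is $(k+1-p)$-connected in each degree $p$ has a $(k+1)$-connected realization \cite[Lemma 2.4]{ERW}.
\end{proof}

\section{The homotopy type of the corner nerves}\label{type}

\subsection{Singular states}

\begin{defn}\label{regular}
A state $a$ of $\C$ is \emph{regular} if
\begin{enumerate}
\item $u*_0w$ is a path whenever $u,w$ are composable paths and $s_0u=a$;
\item $a$ is the only vertex of its connected component in $\bC(a,a)$.
\end{enumerate}
Otherwise it is \emph{singular}.
\end{defn}

Thus $a$ is singular if and only if there are a path $u$ from $a$, a morphism $w$ of dimension at most $1$ and a morphism $\theta$ of dimension at most $2$ such that
\begin{equation}\label{sing}
\{s_1\theta,t_1\theta\}=\{a,\ u*_0w\}.
\end{equation}
In particular, non-contracting $\omega$-functors preserve singular states.

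\begin{prop}\label{singular}
If $a$ is singular, then $\cN^-_a(\C)$ is contractible.
\end{prop}

\begin{proof}
We construct a cone with apex $u$. Suppose first that $s_1\theta=a$ and $t_1\theta=u*_0w$. For $n\geq0$, let $A_n$ be obtained from $J^n$ by adding basis elements $p,q$ in degree $0$, $i,\bar u,\bar w$ in degree $1$ and $\bar\theta$ in degree $2$, with
\[
di=o-p,\qquad d\bar u=q-p,\qquad d\bar w=o-q,\qquad d\bar\theta=\bar u+\bar w-i .
\]
This is a triangle and a cube sharing one vertex, so the basis is unital and strongly loop-free. By freeness, any $x:I^n\to\C$ with $x(o)=a$ extends uniquely to $\bar x:\nu A_n\to\C$ sending the atoms $p,i,q,\bar u,\bar w,\bar\theta$ to $a,a,t_0u,u,w,\theta$.

For $y\in J^n$, let $\chi(y)$ be the coefficient of $o$, and let $\psi(y)$ be the sum of the coefficients of the edges issuing from $o$. Then $\chi d=-\psi$ and $\psi d=0$. Define $\phi:J\ot J^n\to A_n$ by
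\begin{align*}
\phi(j_-\ot y)&=y+\chi(y)(p-o)+\psi(y)\,i,\\
\phi(j_+\ot y)&=y+\chi(y)(q-o)+\psi(y)\,\bar w,\\
\phi(j_0\ot y)&=\chi(y)\,\bar u+\psi(y)\,\bar\theta .
\end{align*}
It preserves positivity and the augmentation. The first two lines commute with $d$ because $\chi d=-\psi$ and $\psi d=0$. For the third one,
\[
\phi\, d(j_0\ot y)=\chi(y)(q-p)+\psi(y)(\bar w-i)+\psi(y)\bar u=d\,\phi(j_0\ot y).
\]
Put $c(x)=\bar x\circ\nu\phi:I^{n+1}\to\C$.

On the subcomplex spanned by $J^n$, $p$ and $i$, the $\omega$-functor $\bar x$ is the composite of $x$ with the retraction $p\mapsto o$, $i\mapsto0$. Hence $\de_1^-c(x)=x$. The inclusions of negative faces preserve $\chi$ and $\psi$, so $\de^-_{k+1}c(x)=c(\de_k^-x)$. The edges of $c(x)$ issuing from $o$ are $u$ and those of $x$. So $c$ preserves the corner nerve and (B4) applies.

If $s_1\theta=u*_0w$ and $t_1\theta=a$, set $d\bar\theta=i-\bar u-\bar w$ and define $\phi$ on $J^n\ot J$ by the same three formulas. Now
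\[
\phi\,d(y\ot j_0)=-\psi(y)\bar u+\chi(y)(q-p)-\psi(y)(\bar w-i)=d\,\phi(y\ot j_0),
\]
and (B4) applies with the order of the faces reversed.
\end{proof}

\subsection{Contractions}

\begin{defn}
Let $K$ be an augmented directed complex and $v$ a state of $\nu K$. A \emph{contraction} of $K$ to $v$ is a linear map $h:K_*\to K_{*+1}$ which preserves positivity and satisfies $(dh+hd)(y)=\eps(y)v-y$.
\end{defn}

\begin{prop}\label{contract}
Let $h$ be a contraction of $K$ to $v$, and let $b$ be a state of $\nu K$.
\begin{enumerate}
\item If $b\neq v$, then $\cN^-_b(\nu K)$ is contractible.
\item The Street nerve of $\nu K$ is contractible.
\item If $h(v)=0$, the path space of $\nu K$ from $b$ to $v$ is contractible.
\end{enumerate}
\end{prop}

\begin{proof}
The contraction defines a morphism $\tilde h:J\ot K\to K$ which sends $j_-\ot y$, $j_0\ot y$, $j_+\ot y$ to $y$, $hy$, $\eps(y)v$.

(1) For $x:J^n\to K$ with $x(o)=b$, put $c(x)=\tilde h\circ(J\ot x)$. The new edge issuing from $o$ goes from $b$ to $v$, so it is a path. The identities of (B4) are immediate.

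(2) The Alexander--Whitney map
\[
\nabla:\Delta[n]\to\Delta[n]\ot\Delta[n],\qquad [i_0,\dots,i_k]\mapsto\sum_r[i_0,\dots,i_r]\ot[i_r,\dots,i_k]
\]
preserves positivity and is natural in $[n]$. An $n$-simplex $t$ of $\Delta^1$ gives $t_*:\Delta[n]\to\Delta[1]=J$. Then $(t,x)\mapsto\tilde h\circ(t_*\ot x)\circ\nabla$ is a simplicial homotopy from the identity of $N\nu K$ to the constant map $v$.

(3) Define $K'$ by $K'_r=K_{r+1}$ for $r\geq1$ and
\[
K'_0=\{(y,m)\in K_1\oplus\Z\ :\ dy=m(v-b)\}.
\]
The augmentation is $m$, the map $K_1'\to K_0'$ is $y\mapsto(dy,0)$, and $(y,m)$ is positive when $y$ is positive and $m\geq0$. Comparing tables gives $\nu K'=(\nu K)(b,v)$. For $(y,m)\in K_0'$ we have $dhy=-y-hdy=m\,h(b)-y$. Hence the map given by $(y,m)\mapsto hy$ in degree $0$ and by $h$ in higher degrees is a contraction of $K'$ to $(h(b),1)$. Apply (2).
\end{proof}

Let $W_n$ be the $\omega$-category obtained by placing $n+1$ copies of $\Sigma O_n$ end to end. Its states are $0,\dots,n+1$. The $\omega$-category $W_n(k,l)$ is the cartesian power $O_n^{\,l-k}$ if $k\leq l$ and is empty otherwise, and $*_0$ is concatenation. We write $o$ for the state $0$.

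\begin{prop}\label{tests}
Each of $I^{n+1}$ and $W_n$, for $n\geq0$, is of the form $\nu K$, where $K$ has a contraction $h$ to a state $v\neq o$ with $h(v)=0$.
\end{prop}

\begin{proof}
The complex $J$ contracts to $j_+$ by $h(j_-)=j_0$ and $h(j_+)=h(j_0)=0$. If $h'$ and $h''$ contract two complexes to $v'$ and $v''$, then
\[
h(x\ot y)=h'x\ot y+\eps(x)\,v'\ot h''y
\]
contracts their tensor product to $v'\ot v''$. This settles the case of cubes.

On $\Delta[n]$, put
\[
h[i_0,\dots,i_k]=\sum_{i_0<j<i_1}[j-1,j,i_1,\dots,i_k],
\]
where for $k=0$ the sum runs over $i_0<j\leq n$. Then $dh[i]=[n]-[i]$ and $h[n]=0$. For $k\geq1$, let $w=(i_1,\dots,i_k)$, let $\de w$ be the alternating sum of the sequences obtained by deleting one term of $w$, and let $S=\sum_{i_0<j<i_1}[j-1,j,\de w]$. Then
\[
dh[i_0,w]=[i_1-1,w]-[i_0,w]+S,\qquad hd[i_0,w]=-[i_1-1,w]-S .
\]
So $h$ is a contraction to $[n]$.

It follows that a positive cycle $y$ of $\Delta[n]$ of degree $r\geq1$ is zero. Indeed, let $h'[i_0,\dots,i_k]=[0,i_0,\dots,i_k]$, so that $dh'y=y$. Then $hy+h'y$ is a positive cycle of degree $r+1$, and is zero by descending induction. Hence $h'y=0$ and $y=0$.

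Let $L$ have basis $\langle0\rangle,\dots,\langle n+1\rangle$ in degree $0$, and let $L_{r+1}$ be the sum of copies $\sigma_j\Delta[n]_r$ of $\Delta[n]_r$ for $0\leq j\leq n$. Put $d\sigma_jy=\eps(y)(\langle j+1\rangle-\langle j\rangle)$ if $y$ has degree $0$, and $d\sigma_jy=\sigma_jdy$ otherwise. A morphism of $\nu L$ from $\langle k\rangle$ to $\langle l\rangle$ amounts to $n+1$ tables of positive elements of $\Delta[n]$, whose augmentations $m_j\geq0$ satisfy
\[
\sum_jm_j(\langle j+1\rangle-\langle j\rangle)=\langle l\rangle-\langle k\rangle .
\]
So $k\leq l$, with $m_j=1$ for $k\leq j<l$ and $m_j=0$ otherwise. A table with $m_j=0$ vanishes in degree $0$, and then in every degree by the preceding paragraph. Therefore $\nu L=W_n$. Finally,
\[
\langle k\rangle\mapsto\sum_{k\leq j\leq n}\sigma_j[n],\qquad\sigma_jy\mapsto\sigma_jhy
\]
is a contraction of $L$ to $\langle n+1\rangle$ which vanishes on $\langle n+1\rangle$.
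\end{proof}

\subsection{Regular states}

Let $a$ be regular, and let $P_a(b)$ be the union of the components of $\bC(a,b)$ which do not contain $a$. By Definition~\ref{regular}(2), the vertices of $P_a(b)$ are exactly the paths from $a$ to $b$. By Definition~\ref{regular}(1), $P_a$ is a subfunctor of $\bC(a,-)$. The next theorem completes the proof of Theorem~\ref{A}.

\begin{thm}\label{formula}
If $a$ is regular, there is a zigzag of weak equivalences
\[
\cN^-_a(\C)\simeq B(P_a,\bC,*).
\]
It is natural for the non-contracting $\omega$-functors sending $a$ to a regular state.
\end{thm}

\begin{proof}
A \emph{corner map} $(T,o)\to(\C,a)$ is an $\omega$-functor which sends $o$ to $a$ and every path starting at $o$ to a path. Corner maps are closed under composition. Let $\T$ be the small category of the $(I^{n+1},o)$ and the $(W_n,o)$, $n\geq0$, with corner maps as morphisms. The corner maps into $(\C,a)$ form a presheaf $\Phi$ on $\T$.

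\emph{Step 1: both sides are restrictions of $\Phi$.} The negative faces and connections make $I^{\bullet+1}$ a cosimplicial object of $\T$. A path of $I^{n+1}$ starting at $o$ is a composite of edges, the first of which issues from $o$. Since $a$ is regular, it follows that
\[
\Phi(I^{\bullet+1})=\cN_a^-(\C).
\]
An $\omega$-functor $W_n\to\C$ sending $o$ to $a$ is a sequence of $n$-simplices $u_0\in\bC(a,b_0),\dots,u_n\in\bC(b_{n-1},b_n)$, that is, an $n$-simplex of $B(\bC(a,-),\bC,*)$. This holds naturally for all pointed $\omega$-categories, so $W_\bullet$ is a cosimplicial object by Yoneda. Its structure maps send no state other than $o$ to $o$, so they belong to $\T$. Since $a$ is regular, the sequence is a corner map if and only if $u_0\in P_a(b_0)$. Hence
\[
\Phi(W_\bullet)=B(P_a,\bC,*).
\]

\emph{Step 2: the representable case.} Let $T\in\T$. No path of $T$ ends at $o$, so $o$ is regular and Step 1 applies to $(T,o)$. Take $v$ as in Proposition~\ref{tests}. By Proposition~\ref{contract}(1), $\T(I^{\bullet+1},T)$ is contractible. By Proposition~\ref{contract}(3), every $\mathbf T(b,v)$ is contractible. So (B1) and (B2) give weak equivalences
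\[
\T(W_\bullet,T)=B(P_o,\mathbf T,*)\longleftarrow B(P_o,\mathbf T,\mathbf T(-,v))\longrightarrow P_o(v)=\mathbf T(o,v),
\]
and $\T(W_\bullet,T)$ is contractible as well.

\emph{Step 3: comparison.} Let $U:\Delta\to\T$ be either cosimplicial object. It induces a functor $\Delta/\Phi U\to\T/\Phi$ between categories of elements. The comma category of this functor over an object $(T,x)$ is the category of simplices of $\T(U,T)$, which is contractible by Step 2. By Quillen's Theorem A \cite{Q}, the functor induces a weak equivalence of nerves. The nerve of $\Delta/\Phi U$ is naturally weakly equivalent to $\Phi U$. So both simplicial sets of Step 1 are weakly equivalent to the nerve of $\T/\Phi$, naturally in $\Phi$.
\end{proof}

Step 1 also shows that, at a regular state, the nerve of \cite{G1} coincides with the variant used in \cite{G2}. For a suspension, the theorem gives $\cN^-_0(\Sigma X)\simeq NX$. We recover a computation of \cite{G2}:
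\begin{equation}\label{susp}
H^-_n(\Sigma X)\cong\widetilde H_{n-1}(NX)\qquad(n\geq1).
\end{equation}

\section{Invariance under deformations}\label{deformations}

\subsection{Deforming the path spaces}

\begin{thm}\label{spatial}
Let $f:\C\to\D$ be non-contracting and bijective on states, and suppose that it preserves regular states.
\begin{enumerate}
\item If $f$ induces weak equivalences of path spaces, then $\cN^-_a(\C)\to\cN^-_{f(a)}(\D)$ is a weak equivalence for every $a$.
\item Let $k\geq0$. If $f$ induces isomorphisms on $H_q$ of the path spaces for $q\leq k$, then $H^-_n(f)$ is an isomorphism for $n\leq k+1$.
\end{enumerate}
\end{thm}

\begin{proof}
If $a$ is singular, so is $f(a)$, and both nerves are contractible. Let $a$ be regular. Since $f$ is bijective on components of path spaces, the maps $P_a(b)\to P_{f(a)}(f(b))$ inherit the property assumed for path spaces. Apply (B1), Theorem~\ref{formula} and \eqref{sum}.
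\end{proof}

For an $\omega$-functor of the form $\Sigma g$, the condition on path spaces in (1) is also necessary. The condition on regular states cannot be dropped. Indeed, let $\D$ consist of a state $a$, an idempotent path $u$ and one $2$-morphism from $u$ to $a$. The inclusion of $a$ is an equivalence on path spaces, but it induces $\Z\to0$ on $H_0^-$.

Let $\Pi_nX$ be the universal quotient of $X$ which is an $n$-category. It consists of the morphisms of dimension at most $n$, with $s_nz$ and $t_nz$ identified for all $z$.

\begin{cor}\label{trunc}
For $n\geq2$, the map $H^\pm_p(\D)\to H^\pm_p(\Pi_n\D)$ is an isomorphism for $p\leq n$. Hence non-contracting $\omega$-functors $f,g$ with $\Pi_nf=\Pi_ng$ induce the same map on $H_p^\pm$ for $p\leq n$.
\end{cor}

\begin{proof}
The map $NX\to N\Pi_0X=\pi_0NX$ is $1$-connected, and $(\Pi_mX)(x,y)=\Pi_{m-1}(X(x,y))$ for $m\geq1$. By Proposition~\ref{conn} and induction, $NX\to N\Pi_mX$ is $(m+1)$-connected. So $\D\to\Pi_n\D$ induces isomorphisms on $H_q$ of the path spaces for $q\leq n-1$. It changes neither the states, nor the paths, nor the components of path spaces, so it preserves regular states. Apply Theorem~\ref{spatial}(2).
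\end{proof}

The hypothesis of \cite[Theorem 8.7]{G1} implies $\Pi_nf=\Pi_ng$. So for $n\geq2$ that theorem is a special case of the corollary.

The conclusion of Conjecture 8.8 holds in all degrees for homotopies of path spaces which respect concatenation.

\begin{thm}\label{coherent}
Let $f,g:\C\to\D$ be non-contracting and equal on states. Suppose there are simplicial homotopies
\[
\eta:\Delta^1\times\bC(a,b)\to\bD(f(a),f(b))
\]
from $Nf$ to $Ng$ such that $\eta(t,a)=f(a)$ and $\eta(t,x*_0y)=\eta(t,x)*_0\eta(t,y)$. Then $H^-_*(f)=H^-_*(g)$.
\end{thm}

\begin{proof}
Consider the summand of \eqref{sum} indexed by $a$. If $f(a)$ is singular, both maps vanish on it. Otherwise $a$ is regular too. The homotopy sends $\Delta^1\times P_a(b)$ into $P_{f(a)}(f(b))$, because $Nf$ maps $P_a(b)$ into this union of components. Then $(t;u_0,\dots,u_n)\mapsto(\eta(t,u_0),\dots,\eta(t,u_n))$ is a simplicial homotopy between the two maps of bar constructions. Apply Theorem~\ref{formula}.
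\end{proof}

\subsection{Inserting new states}\label{temporal}

Let $f:\C\to\D$ be injective on states. A state of $\D$ is \emph{new} if it is not in the image of $f$. We say that $f$ is \emph{well-founded} if no infinite sequence of composable paths of $\D$ has infinitely many terms starting at new states. For a state $b$ of $\D$, put
\[
E(b)=B(\bD(b,f-),\bC,*).
\]

\begin{thm}\label{insert}
Let $f:\C\to\D$ be non-contracting and injective on states. Suppose that it preserves regular states and induces weak equivalences of path spaces. Consider the following conditions.
\begin{enumerate}
\item[(a)] $E(b)$ is contractible for every new state $b$.
\item[(b)] $\cN^-_a(\C)\to\cN^-_{f(a)}(\D)$ is a weak equivalence for every $a$, and $\cN^-_b(\D)$ is contractible for every new state $b$.
\item[(c)] $\cN^-_b(\D)$ is contractible for every new state $b$.
\end{enumerate}
Then (a) implies (b), and (b) implies (c). If $f$ is well-founded, the three conditions are equivalent. The same holds with ``homology equivalence'' and ``acyclic'' throughout in place of ``weak equivalence'' and ``contractible''.
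\end{thm}

\begin{proof}
For a covariant simplicial functor $P$ on $\bD$, consider the commutative square
\[
\xymatrix{
B(P,\bD,E)\ar[r]\ar[d]&B(P,\bD,B(\bD,\bD,*))\ar[d]\\
B(Pf,\bC,*)\ar[r]&B(P,\bD,*).}
\]
The vertical maps collapse the first bar construction. They are weak equivalences by (B1) and (B2), since for instance $B(P,\bD,E)=B(B(P,\bD,\bD(-,f-)),\bC,*)$. Each $B(\bD(b,-),\bD,*)$ is contractible. So (B1) gives:
\begin{enumerate}
\item[$(*)$] the bottom map is a weak equivalence if $E(b)$ is contractible whenever $P(b)\neq\emptyset$.
\end{enumerate}
Note that $E(f(a))\simeq B(\bC(a,-),\bC,*)$ is always contractible. Note also that, for a new regular state $b$, we have $P_bf=\bD(b,f-)$, and so $B(P_bf,\bC,*)=E(b)$.

Assume (a). Then $(*)$ applies to every $P$. Singular states are handled by Proposition~\ref{singular}. For a regular state $a$ of $\C$, the map $P_a\to P_{f(a)}f$ is a weak equivalence at each state. So $B(P_a,\bC,*)\to B(P_{f(a)},\bD,*)$ is a weak equivalence. For a new regular state $b$, we get $B(P_b,\bD,*)\simeq E(b)$. Theorem~\ref{formula} now gives (b), which contains (c).

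Assume (c), with $f$ well-founded. By \eqref{sing}, a singular state lies on a closed sequence of paths. So all new states are regular. Let $b$ be new. By well-founded induction, we may assume that $E(b')$ is contractible whenever there is a path from $b$ to $b'$. Then $(*)$ applies to $P_b$ and gives $E(b)\simeq\cN^-_b(\D)$, which is contractible.

The homological version has the same proof, by the second part of (B1).
\end{proof}

By \eqref{sum}, the homological form of (b) says that $H_*^-(f)$ is an isomorphism. So Theorem~\ref{B} is proved. Without well-foundedness, (c) does not imply (b): take the inclusion of $0$ in the ordered set $\N$.

\begin{cor}
Let $u$ be a path from $a$ to $a'$ in any $\omega$-category $\C$. Let $\D$ be obtained by freely factoring $u$ as $u_1*_0u_2$ through a new state $b$. Then $H_*^\pm(\C)\to H_*^\pm(\D)$ is an isomorphism.
\end{cor}

\begin{proof}
For states $c,c'$ of $\C$ we have
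\begin{gather*}
\D(c,c')=\C(c,c'),\qquad \D(c,b)=\C(c,a)*_0u_1,\qquad\D(b,c)=u_2*_0\C(a',c),\\
\D(b,b)=\{b\}\sqcup\ u_2*_0\C(a',a)*_0u_1,
\end{gather*}
since these formal composites define an $\omega$-category with the required universal property. A regular state $c$ of $\C$ stays regular: a composite $(x*_0u_1)*_0(u_2*_0y)$ occurring in \eqref{sing} is also the composite in $\C$ of the path $x*_0u$ with $y$. Finally $E(b)=B(\bC(a',-),\bC,*)$ is contractible.
\end{proof}

\subsection{Inverting homotopies and filling corners}

Let $\C\to\widehat\C$ be the universal $\omega$-functor making every $(n+1)$-morphism invertible for $*_n$, for all $n\geq1$. Conjecture 9.1(3) of \cite{G1} predicts that it preserves the corner homologies.

\begin{prop}
The map $H^\pm_n(\C)\to H^\pm_n(\widehat\C)$ is an isomorphism for $n\leq2$. For each $n\geq3$, it fails to be injective for some finite $2$-category $\C$.
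\end{prop}

\begin{proof}
Groupoid completion of categories preserves finite products. Applied to the hom categories of a $2$-category, it therefore gives the universal $2$-category with invertible $2$-morphisms. Comparing universal properties, we see that $\Pi_2\widehat\C$ is obtained from $\Pi_2\C$ in this way, and so is $\widehat\C$ from $\C$ when $\C$ is a $2$-category. Groupoid completion preserves the objects, the components and the fundamental groups of a category. So Corollary~\ref{trunc} and Theorem~\ref{spatial}(2), with $k=1$, give the first assertion.

For $n\geq3$, let $S$ be a finite poset whose nerve is an $(n-1)$-sphere. Its groupoid completion has a contractible nerve. By \eqref{susp}, $H_n^-(\Sigma S)=\Z$ and $H_n^-(\widehat{\Sigma S})=0$.
\end{proof}

Conjecture 9.4 of \cite{G1} concerns the biclosed tensor product with $I^m\ot I^n=I^{m+n}$. It is true.

\begin{prop}
For every $\C$, the $\omega$-functor $R(\mp)\ot-:\C\to I^1\ot\C$ induces an isomorphism on $H_*^\pm$ and zero on $H_*^\mp$.
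\end{prop}

\begin{proof}
Every $\omega$-category is a colimit of a diagram built from cubes, because the $\omega$-category generated by one $n$-morphism is a retract of $I^n$. Since $I^1\ot-$ preserves colimits, every morphism of $I^1\ot\C$ is a composite of faces of cubes $I^1\ot x$, with $x:I^n\to\C$. In particular the states are the $R(\pm)\ot a$.

If such a composite projects to the state $R(+)$ of $I^1$, so do its factors, which then belong to $R(+)\ot\C$. The $\omega$-functor $R(+)\ot-$ is injective, being split by the projection to $\C$. So it identifies $\C$ with the fibre over $R(+)$. A cube with initial vertex $R(+)\ot a$ lies in this fibre. Hence $\cN^-_{R(+)\ot a}(I^1\ot\C)=\cN^-_a(\C)$.

Let $\gamma:I^2\to I^1$ represent the connection $\Gamma_1^-$. For $x:I^n\to I^1\ot\C$ with initial vertex $R(-)\ot a$, put $c(x)=(\gamma\ot\C)\circ(I^1\ot x)$. The new edge is the path $R(0)\ot a$, and the identities of (B4) hold. So $\cN^-_{R(-)\ot a}(I^1\ot\C)$ is contractible. Both assertions about $H^-_*$ follow from \eqref{sum}. For $H_*^+$, exchange the signs.
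\end{proof}

\section{Homotopic $\omega$-categories}\label{homotopic}

\subsection{Low degrees}

\begin{prop}
Homotopic $\omega$-functors $f,g:\C\to\D$ induce the same map on $H^\pm_0$ and on $H_1^\pm$.
\end{prop}

\begin{proof}
The group $H_0^-$ is generated by the states. For $H_1^-$, it suffices to show that $f(u)$ and $g(u)$ lie in the same component of $\cN^-_{f(a)}(\D)$, for each path $u$ from $a$. This is clear if $f(a)$ is singular. Suppose it is regular. The equality $f(u)-g(u)=(s_1-t_1)h_1(u)$ shows that $f(u)$ and $g(u)$ lie in the same component of $P_{f(a)}(f(t_0u))$. So they are joined by a zigzag of $2$-morphisms between paths. Each such $z$ gives an edge $\square_2^-(z)$ of the corner nerve between $s_1z$ and $t_1z$ \cite[Section 7.2]{G1}.
\end{proof}

\begin{prop}\label{local}
If $e:\C\to\C$ is homotopic to the identity, then it induces the identity on $G_*(\C(a,b))$ for all $a,b$.
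\end{prop}

\begin{proof}
Since $h_0=0$, the map $e$ is the identity on the homology of the truncated complex $C_{\geq1}(\C)$. Up to a shift, this complex is the direct sum of the $C_*(\C(a,b))$ for $a\neq b$ and of the $C_*(\C(a,a))/\Z a$, and $e$ preserves each summand. Moreover $C_*(\C(a,a))$ is the direct sum of $\Z a$ and the kernel of its augmentation, and $e$ preserves this splitting.
\end{proof}

A homotopy equivalence $f$ with inverse $g$ is bijective on states. It preserves regular states, because if $f(a)$ is singular then so is $gf(a)=a$.

\begin{thm}
A homotopy equivalence induces isomorphisms on $H_n^\pm$ for $n\leq2$.
\end{thm}

\begin{proof}
For every $X$, the normalized complex of $NX$ agrees with $C_*(X)$ in degrees $0$ and $1$, up to the sign of the differential. Each $2$-morphism gives a $2$-simplex with one degenerate edge. So $H_0(NX)=G_0(X)$, and $H_1(NX)$ is a natural quotient of $G_1(X)$. By Proposition~\ref{local}, $f$ and $g$ induce mutually inverse isomorphisms on $H_0$ and $H_1$ of the path spaces. Apply Theorem~\ref{spatial}(2).
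\end{proof}

\subsection{The higher dimensional case}

\begin{defn}\label{absorb}
Two states $x,y$ of an $\omega$-category $X$ form an \emph{absorbing pair} if $X(x,y)$ is non-empty and connected, $X(y,x)$ is empty, and at least one of $X(x,x)$ and $X(y,y)$ is not a point. An $\omega$-category $\C$ is \emph{non-absorbing} if none of its iterated hom $\omega$-categories $\C(a,b)$, $\C(a,b)(u,v)$, \dots\ has an absorbing pair.
\end{defn}

Nothing is required of the pairs of states of $\C$ itself, so execution paths may form loops. The condition is self-dual. It clearly holds for every $\widehat\C$, and whenever $s_nz=t_nz$ with $n\geq1$ forces $dim(z)\leq n$.

It also holds for every sub-$\omega$-category of $F(K)$ with $K$ precubical, such as the bilocalizations of \cite{G1}. To see this, let $Z$ be the complex with $\Z$ in each degree, $d=0$, $\eps=Id$ and the usual positive elements. Sending every face of every cube to $1$ defines an $\omega$-functor $F(K)\to\nu Z$. So each morphism $z$ has numbers $\ell_m(z)\geq0$, with $\ell_m(s_mz)=\ell_m(t_mz)=\ell_m(z)$, and $\ell_m$ is additive for $*_n$ when $n<m$. Moreover $\ell_m(z)>0$ for $m\leq dim(z)$, since this holds for cubes and passes to composites. Now let $x,y$ be parallel morphisms of dimension at most $n$, with $X(x,y)$ non-empty and connected. Then $\ell_{n+1}$ is constant on $X(x,y)$. By additivity it vanishes on $X(x,x)$ and $X(y,y)$, which are therefore points.

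\begin{prop}\label{rigid}
Suppose that neither $X$ nor any of its iterated hom $\omega$-categories has an absorbing pair. If $e:X\to X$ induces the identity on $G_*(X)$, then $Ne$ is a weak equivalence.
\end{prop}

\begin{proof}
We show by induction on $k$, for all such $X$ and $e$ at once, that $Ne$ is $k$-connected. Since $e$ fixes $G_0(X)$, it preserves each component. This gives the case $k=0$ and lets us assume $X$ connected. Assume the statement for $k$.

For an arrow $\alpha:x\to y$ of the category $\Pi_1X$, let $X_\alpha$ be the corresponding component of $X(x,y)$. Let $\Omega$ be the graph whose vertices are the states of $X$ and whose edges are the non-identity arrows of $\Pi_1X$. Walks and circuits in $\Omega$ ignore orientations. From the definition of $C_*(X)$,
\[
G_1(X)=H_1(\Omega),\qquad G_{n+1}(X)=\bigoplus_\alpha G_n(X_\alpha)\quad(n\geq1).
\]

\emph{Step 1: the components $X_\alpha$.} If $e(\alpha)=\alpha$, then $e$ is the identity on $G_*(X_\alpha)$, so it is $k$-connected on $NX_\alpha$. If $e(\alpha)\neq\alpha$, then $G_n(X_\alpha)=0$ for $n\geq1$. In that case a constant endofunctor of $X_\alpha$ induces the identity on $G_*(X_\alpha)$, so the space $NX_\alpha$ is $k$-connected.

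\emph{Step 2: the periodic part.} Let $\Omega'$ be the subgraph of the vertices and edges fixed by some positive power of $e$. Then $e$ restricts to an automorphism of $\Omega'$. Let $S$ be the set of edges of a circuit. The corresponding class of $H_1(\Omega)$ is fixed, so $S\subset e(S)$. As $S$ is finite, $e$ permutes it. Hence $\Omega'$ contains all circuits, and $e$ sends edges of circuits to edges of circuits. We call the other edges of $\Omega$ \emph{bridges}.

Consider a simple walk between two vertices of $\Omega'$, and choose $r\geq1$ such that $e^r$ fixes both. Let $S$ be the set of bridges of the walk. Each of them separates the two ends, so it occurs in the image of the walk under $e^r$, and it can only be the image of a bridge. So $S\subset e^r(S)$, and $e^r$ permutes $S$. Thus the walk lies in $\Omega'$. It follows that $\Omega'$ is a full subgraph, connected if it is not empty.

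If $\Omega'$ is not empty, let $Y$ be the full sub-$\omega$-category of $X$ on its vertices. Then $e$ induces an automorphism of $\Pi_1Y$. So if an arrow $\alpha$ of $\Pi_1Y$ is not fixed, neither is $e(\alpha)$. By Step 1, every map $NX_\alpha\to NX_{e(\alpha)}$ with $\alpha$ in $\Pi_1Y$ is $k$-connected. By Proposition~\ref{conn}, $e$ is $(k+1)$-connected on $NY$.

If $\Omega'$ is empty, then $\Omega$ is a tree. Let $Y$ be the full sub-$\omega$-category on any one state $y$. By Step 1, $NX(y,y)$ is $k$-connected. Proposition~\ref{conn}, applied to the inclusion of $y$, shows that the space $NY$ is $(k+1)$-connected.

\emph{Step 3: the map $NY\to NX$ is $(k+1)$-connected.} Let $\beta:x\to y$ be an edge of $\Omega$ which is not an arrow of $\Pi_1Y$. It is a bridge, so $X(x,y)=X_\beta$ and $X(y,x)=\emptyset$. As there is no absorbing pair, $X(x,x)$ and $X(y,y)$ are points. No edge $\gamma$ starts at $y$, since $\beta$, $\gamma$ and their composite would form a circuit. Likewise no edge ends at $x$.

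Hence replacing each such $X_\beta$ by one of its states defines a sub-$\omega$-category $X'$ of $X$. Each $NX_\beta$ is $k$-connected by Step 1, so $NX'\to NX$ is $(k+1)$-connected by Proposition~\ref{conn}. Every state outside $Y$ is an end of some $\beta$, and no $\beta$ can be composed with anything but identities. So $B(*,\mathbf X',*)$ is the union of $B(*,\mathbf Y,*)$ and the edges $\beta$. These edges form trees, each attached at one vertex. By (B3), $NY\to NX'$ is a weak equivalence.

\emph{Step 4: conclusion.} If $\Omega'$ is empty, then $NX$ is $(k+1)$-connected, and so is the map $Ne$. Otherwise, the inclusion $NY\to NX$ commutes with $e$. Steps 2 and 3 then show that $Ne$ is bijective on $\pi_i$ for $i\leq k$ and surjective on $\pi_{k+1}$.
\end{proof}

\begin{thm}
A homotopy equivalence between non-absorbing $\omega$-categories induces weak equivalences of the path spaces and of both corner nerves. In particular it induces isomorphisms on $H_n^\pm$ for all $n$.
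\end{thm}

\begin{proof}
Let $f$ and $g$ be inverse up to homotopy. By Propositions~\ref{local} and~\ref{rigid}, $gf$ and $fg$ induce weak equivalences of path spaces. Hence so does $f$. Apply Theorem~\ref{spatial}(1).
\end{proof}

\section{Counterexamples in all the remaining degrees}\label{counter}

\subsection{Homotopic $\omega$-functors}

Fix $n\geq2$. Let $K$ be the precubical set formed by the $n+1$ negative $n$-faces $z_1,\dots,z_{n+1}$ of the $(n+1)$-cube and their faces. So $z_i$ is the word with $-$ in position $i$ and $0$ elsewhere. Let $L$ be obtained from $K$ by adding an $n$-cube $z'$ with the same faces as $z_1$. Let $f:F(K)\to F(L)$ be induced by the inclusion, and let $g$ be induced by the map which sends $z_1$ to $z'$ and fixes the other cubes.

\begin{prop}
The $\omega$-functors $f$ and $g$ are homotopic, and $H_n^-(f)\neq H_n^-(g)$.
\end{prop}

\begin{proof}
The $\omega$-functor $z_i:I^n\to F(K)$ is injective, as one sees by mapping on to $I^{n+1}$. Let $F_i$ be its image. A morphism of $F(K)$ whose $0$-target lies in $F_i$ belongs to $F_i$: this holds for cubes, and follows for composites by induction, starting from the last factor. So $F(K)$ is the union of the $F_i$, and its only $n$-dimensional morphisms are the $z_i$. In particular $f$ and $g$ differ only on $z_1$.

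Put $h_{n-1}(s_{n-1}z_1)=z_1-z'$, and let $h$ vanish on all other morphisms. The chain $z_1-z'$ is a cycle of $C_*(F(L))$. The morphism $s_{n-1}z_1$ differs from $t_{n-1}z_1$. It also differs from the sources and targets of the other $z_i$, which end at other vertices. So $h_{n-1}(s_{n-1}-t_{n-1})z_i=f(z_i)-g(z_i)$ for all $i$, and $h$ is a homotopy.

Let $\Z L$ be the cellular complex of $L$, with the cubes as basis. The maps $J^m\to\Z L$ given by the cubes define an $\omega$-functor $F(L)\to\nu\Z L$. So every $x:I^m\to F(L)$ gives a chain map $\bar x:J^m\to\Z L$. For $m=n$, let $\mu(x)$ be the coefficient of $z'$ in the image under $\bar x$ of the top cell. If $x(o)\neq o$, the top cell is sent to a composite of cubes which do not start at $o$, and so $\mu(x)=0$.

Let $y:I^{n+1}\to F(L)$ belong to the corner nerve. Since $\Z L$ vanishes in degree $n+1$,
\[
\sum_i(-1)^{i+1}\bigl(\mu(\de_i^+y)-\mu(\de_i^-y)\bigr)=0 .
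\]
The initial vertex of $\de_i^+y$ is the end of a path, so it is not $o$, and $\mu(\de_i^+y)=0$. Therefore $\mu$ vanishes on the boundaries of the corner complex.

By the cubical identities, $\zeta=\sum_i(-1)^{i+1}z_i$ is a negative corner of $F(K)$. We have $\mu(f\zeta)=0$ and $\mu(g\zeta)=1$.
\end{proof}

The cocycle $\mu$ also vanishes on thin cubes. So the example refutes Conjecture 9.3 of \cite{G1} as well, which asks only for invariance modulo thin elements, between free $\omega$-categories.

\subsection{Homotopy equivalences}

Let $M$ be a monoid. For $r=1,2$, let $Y_r$ be the category with objects $y,x_1,\dots,x_r$, with $M$ as the endomorphisms of $y$, and with one further non-identity arrow $\beta_i:x_i\to y$ for each $i$. If $M$ is not trivial, $(x_i,y)$ is an absorbing pair. The nerve of $Y_1$ is contractible, because $x_1$ is initial. The nerve of $Y_2$ is the union of two copies of $NY_1$ along the classifying space of $M$. It is therefore equivalent to the suspension of that space.

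\begin{prop}
For $M=(\Z/2)^2$, the finite $2$-categories $\Sigma Y_1$ and $\Sigma Y_2$ are homotopic. For all $n\geq3$ we have $H_n^-(\Sigma Y_1)=0$ and $H_n^-(\Sigma Y_2)\neq0$.
\end{prop}

\begin{proof}
Let $f:\Sigma Y_1\to\Sigma Y_2$ be the inclusion, and let $g$ be the retraction which sends $x_2,\beta_2$ to $x_1,\beta_1$. Put $h_1(x_2)=\beta_1-\beta_2$, and let $h$ vanish on all other morphisms. Then $(s_1-t_1)h_1(x_2)=x_1-x_2$ and $h_1(s_1-t_1)\beta_2=\beta_1-\beta_2$. So $h$ is a homotopy between $fg$ and the identity.

By \eqref{susp}, for $n\geq3$ we have $H_n^-(\Sigma Y_1)=0$ and $H_n^-(\Sigma Y_2)=H_{n-2}(M;\Z)$. The latter group is non-zero by the K\"unneth formula.
\end{proof}

\begin{prop}
For every $n\geq3$, there are two homotopic $n$-categories, both free and finitely generated, whose groups $H_n^-$ are $0$ and $\Z$.
\end{prop}

\begin{proof}
For $r=1,2$, let $Z_r$ be the free $2$-category generated by states $y,x_1,\dots,x_r$, paths $\alpha:y\to y$ and $\beta_i,\gamma_i:x_i\to y$, and $2$-morphisms $\beta_i\Rightarrow\gamma_i$ and $\beta_i*_0\alpha\Rightarrow\gamma_i$. The category $Z_r(y,y)$ is the discrete monoid $\N$, and $Z_r(x_i,y)$ is the half-line
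\[
\beta_i\to\gamma_i\leftarrow\beta_i\alpha\to\gamma_i\alpha\leftarrow\beta_i\alpha^2\to\cdots
\]
Hence $\Pi_1Z_r$ is $Y_r$ for $M=\N$, and $Z_r\to Y_r$ induces weak equivalences of path spaces. By Proposition~\ref{conn}, $NZ_1$ is contractible and $NZ_2$ is equivalent to the $2$-sphere.

The $n$-categories $\Sigma^{n-2}Z_r$ are free and finitely generated. By \eqref{susp} and (B3),
\[
H_n^-(\Sigma^{n-2}Z_r)\cong\widetilde H_{n-1}(N\Sigma^{n-3}Z_r)\cong\widetilde H_2(NZ_r),
\]
which is $0$ for $r=1$ and $\Z$ for $r=2$.

Replacing the index $2$ by $1$ defines a non-contracting retraction $g$ of $\Sigma^{n-2}Z_2$ onto $\Sigma^{n-2}Z_1$. The kernel of $C_*(g)$ is isomorphic to $C_*(\Sigma^{n-2}Z_2)/C_*(\Sigma^{n-2}Z_1)$. This is the augmented chain complex of the half-line $Z_2(x_2,y)$, placed in degrees $n-2$, $n-1$ and $n$. It is free and acyclic, hence contractible. As $n-2\geq1$, a chain contraction gives a homotopy with $h_0=0$ between the retraction and the identity.
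\end{proof}

This completes the proof of Theorem~\ref{C}.

\end{document}
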